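\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\newcommand{\CH}{\mathcal H}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\SC}{\mathsf C}
\newcommand{\SL}{\mathsf L}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\Col}{\mathsf{Col}}
\newcommand{\D}{\boldsymbol{\mathsf D}}
\newcommand{\R}{\boldsymbol{\mathsf R}}
\newcommand{\Dg}{\D_{\mathsf{gd}}}
\newcommand{\FN}{\mathfrak N}
\newcommand{\ip}{\mathfrak p}
\newcommand{\con}{\mathrm{con}}
\newcommand{\Zar}{\mathrm{Zar}}
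\newcommand{\lto}{\longrightarrow}
\newcommand{\ide}[1]{\langle #1\rangle}
\newcommand{\box2}[2]{}
\newcommand{\cls}[2]{\left\{\begin{gathered}\text{#1}\\ \text{#2}\end{gathered}\right\}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\shom}{\CH\mathit{om}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\cone}{cone}

\title{Localizing and colocalizing subcategories on analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex analytic space and $\D(X)$ the unbounded derived category of all $\CO_X$-modules. We prove that the $\otimes$-ideal localizing subcategories of $\D(X)$ are classified by the sublocales of the space of irreducible analytic germs in $X$. So are the $\CH$-coideal colocalizing subcategories, and orthogonality is a bijection between the two kinds. Subsets do not suffice. The same holds for all modules on a finite dimensional noetherian scheme or formal scheme.

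For compact $X$ we also treat the complexes with good cohomology, which are the analytic counterpart of the complexes with quasi-coherent cohomology. There both kinds of subcategories are classified by the sets of irreducible analytic subsets of $X$. The space may be singular and need not be algebraic.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For a commutative noetherian ring $R$, Neeman identified the localizing subcategories of $\D(R)$ with the subsets of $\Spec(R)$ \cite{N1}, and later did the same for the colocalizing ones \cite{N3}. On a scheme one has to require compatibility with the tensor product or with the internal hom. With this proviso both theorems extend to noetherian schemes, see \cite{AJS2} and \cite{BCHS,V}. Alonso, Jerem\'{\i}as and Loureiro \cite{AJL} isolated the reason: both classifications hold for a concentrated scheme as soon as it is \emph{point generated}, meaning that its residue fields generate $\D_{\mathsf{qc}}(X)$.

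This paper solves the same two problems in complex analytic geometry. There are two natural categories, and each presents an obstacle.

The first is the derived category $\D(X)$ of all $\CO_X$-modules. The theories of stratification and costratification \cite{BIK,BHS,BCHS} need compact generators, while a derived category of sheaves may have no nonzero compact object \cite{N2}. The residue fields do not generate $\D(X)$ either. Already on a Riemann surface, uncountably many localizing $\otimes$-ideals contain all of them.

The second is the category $\Dg(X)$ of complexes on a compact space whose cohomology sheaves are \emph{good} in the sense of Kashiwara \cite{K}, that is, filtered unions of coherent sheaves. Here the trouble is that generic points do not behave like fields. On a general complex torus of dimension at least two, distinct line bundles stay distinct modulo torsion sheaves.

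The closest earlier result on sheaves that we know is due to Aoki \cite{A}. He showed that the \emph{smashing} localizations of sheaves of vector spaces are the restrictions to closed subspaces. For rings, Stevenson \cite{St} and Balchin, G\'omez and Stevenson \cite{BGS} showed that the residue fields fail to generate when the constructible topology is not scattered. The idea of letting supports take values in a frame of nuclei appears in the work of W.~Sanders \cite{Sa}.

We now state the results. The \emph{constructible spectrum} $X^{\con}$ of a ringed space $X$ consists of the pairs $(x,\ip)$ with $x\in X$ and $\ip\in\Spec(\CO_{X,x})$. Its topology makes both the vanishing and the nonvanishing of a local section open conditions. For a complex space, its points are the irreducible analytic germs in $X$. We call $X$ \emph{chart generated} if $\D(X)$ is generated by the sheaves of residue fields along certain finite dimensional subspaces of $X^{\con}$ (Definition \ref{defcg}).

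\begin{theorem}[Theorems \ref{cganalytic}, \ref{cgother}, \ref{mainloc} and \ref{maincol}]\label{A}
Every complex analytic space is chart generated, and so is every noetherian scheme or formal scheme of finite dimension. For a chart generated ringed space $X$ there are bijections
\[
\cls{Sublocales}{of $X^{\con}$}\longleftrightarrow
\cls{Localizing}{$\otimes$-ideals of $\D(X)$}\longleftrightarrow
\cls{Colocalizing}{$\CH$-coideals of $\D(X)$}.
\]
The second one is given by $\SL\mapsto\SL^\perp$ and $\SC\mapsto{}^\perp\SC$.
\end{theorem}

A sublocale amounts to a consistent choice of locally closed subsets that are declared to be null. The corresponding ideal consists of the complexes whose cohomology classes, with coefficients in the residue fields, have null support. For a complex space such a choice is the same as a $\sigma$-ideal of compact sets of germs (Proposition \ref{sigma}). For example, Lebesgue measure and Hausdorff dimension define Bousfield localizations of $\D(\mathbb C)$.

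For good complexes the answer has the same shape as for schemes. Let $X^{\Zar}$ be the set of irreducible closed analytic subsets of $X$.

\begin{theorem}[Theorem \ref{maingood}]\label{B}
For every compact complex space $X$ there are bijections
\[
\cls{Subsets}{of $X^{\Zar}$}\longleftrightarrow
\cls{Localizing}{$\otimes$-ideals of $\Dg(X)$}\longleftrightarrow
\cls{Colocalizing}{$\CH$-coideals of $\Dg(X)$}.
\]
The second one is again given by taking orthogonals.
\end{theorem}

When $X$ is projective, GAGA identifies good sheaves with quasi-coherent sheaves and $X^{\Zar}$ with the underlying set of the scheme. Theorem \ref{B} is thus the analytic form of the two main theorems of \cite{AJL}.

The reduction of both problems to a generating family follows \cite{AJL}, and the use of local cohomology in Theorem \ref{B} follows \cite{BIK}. The argument of \cite{AJL} ends by splitting a complex of vector spaces, and no such splitting exists here. In its place we use the nilpotence of morphisms that vanish on cohomology. This device comes from the ghost lemma \cite{C} and from Mathew's descendable algebras \cite{M}.

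Section \ref{s1} fixes notation and describes sublocales. Section \ref{s2} treats spaces whose stalks are fields. In Section \ref{s3} we define chart generation and verify it. Sections \ref{s4} and \ref{s5} prove the two halves of Theorem \ref{A}, and Section \ref{s6} proves Theorem \ref{B}. Section \ref{s7} makes the classification explicit and shows that it fails without a hypothesis on the dimension.

\section{Geometric preliminaries}\label{s1}

All rings are commutative. Complex spaces are Hausdorff and may be nonreduced. Our reference for their basic theory is \cite{GR}.

\begin{para}\label{basics}
\textbf{Derived categories of ringed spaces}.
Let $(X,\CO)$ be a ringed space. The category $\D(X)$ has coproducts and products and is closed symmetric monoidal \cite{Sp}. We write $\otimes$ for the derived tensor product, $[-,-]$ for $\R\shom$, and $f^*$ for derived inverse images.

For a locally closed $W\subset X$, let $M_W=M\otimes\CO_W$ be the extension by zero of $M|_W$. For $U$ open we have $\Hom(\CO_U,M[n])=H^n(U,M)$, and the sheaf associated to this presheaf is $\CH^nM$. The sheaves $\CO_U$, with $U$ running over any basis, generate $\D(X)$ as a localizing subcategory.

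We use the following facts from \cite[Theorems 2.2, 3.1, 5.7 and 5.8]{AJS1}.
\begin{enumerate}
\item A localizing subcategory of $\D(X)$ is closed under filtered colimits of complexes.
\item If a localizing subcategory $\SL$ is generated by a set, its inclusion has a right adjoint, and hence $\SL={}^\perp(\SL^\perp)$.
\item Brown representability holds in $\D(X)$.
\end{enumerate}
\end{para}

\begin{para}\label{ideals}
\textbf{Ideals and coideals}.
An \emph{ideal} will mean a localizing subcategory stable under all functors $E\otimes-$. A \emph{coideal} will mean a colocalizing subcategory stable under all functors $[E,-]$; these are the $\CH$-coideals of \cite{AJL}. Both kinds are closed under direct summands. In $\D(X)$ it suffices to check stability for $E=\CO_U$ with $U$ in a basis. We write $\ide{M}$ for the ideal generated by $M$.

If $\SL$ is an ideal and $\SC$ a coideal, then $\SL^\perp$ is a coideal and ${}^\perp\SC$ is an ideal. For any $M$, the classes $\{E\mid E\otimes M\in\SL\}$ and $\{E\mid [E,M]\in\SC\}$ are ideals. So if the objects $E_i$ generate the unit ideal, then
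\begin{equation}\label{test}
M\in\SL\iff E_i\otimes M\in\SL\ \ \forall i,\qquad
M\in\SC\iff [E_i,M]\in\SC\ \ \forall i.
\end{equation}
\end{para}

\begin{lemma}\label{devissage}
Let $\SL\subset\D(X)$ be an ideal.
\begin{enumerate}
\item If every nonzero quotient of a module $G$ has a nonzero submodule in $\SL$, then $G\in\SL$.
\item Let $W$ be locally closed and let $\mathcal A$ be an $\CO|_W$-algebra whose extension by zero is in $\SL$. Then the extension by zero of any $\mathcal A$-module is in $\SL$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \ref{basics}(1) and Zorn's lemma, some submodule of $G$ is maximal among those in $\SL$. The hypothesis forces it to be $G$. For (2), the modules $\mathcal A_{U\cap W}$ with $U$ open generate $\D(W,\mathcal A)$, and their extensions by zero are in $\SL$.
\end{proof}

\begin{para}
\textbf{Ghosts and coghosts}.
A \emph{ghost} is a morphism that is zero on all cohomology sheaves. Given a coideal $\SC$, a morphism $h\colon M\to N$ is a \emph{$\SC$-coghost} if $uh=0$ for every $u\colon N\to T$ with $T\in\SC$. Composing a $\SC$-coghost with any morphism, on either side, gives a $\SC$-coghost. By adjunction, so does tensoring it with any object.
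\end{para}

\begin{lemma}[Cf.\ \cite{C}]\label{ghost}
If all $\CO$-modules have injective dimension at most $n$, then any composite of $n+1$ ghosts in $\D(X)$ is zero.
\end{lemma}

\begin{proof}
Let $J$ be a complex of injectives with zero differential. It is the product of the $J^i[-i]$, so $\Hom(M,J)=\prod_i\Hom(\CH^iM,J^i)$. In particular, ghosts into $J$ vanish.

We show by induction on $m$ that a composite of $m+1$ ghosts ending at $M$ vanishes if all $\CH^iM$ have injective dimension at most $m$. If $m=0$, then $M$ is isomorphic to such a $J$. Otherwise choose a triangle $M'\to M\to J\overset{+}\to$ in which $M\to J$ is injective on cohomology. The sheaves $\CH^iM'$ have injective dimension at most $m-1$. The last ghost lifts to $M'$, and the induction hypothesis applies.
\end{proof}

\begin{para}\label{null}
\textbf{Null families}.
A \emph{null family} on a topological space $Y$ is a set $\FN$ of locally closed subsets, called null sets, with two properties.
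\begin{enumerate}
\item[(N1)] A locally closed subset of a null set is null.
\item[(N2)] A locally closed set $W$ is null if every nonempty relatively closed subset of $W$ has a nonempty relatively open subset that is null.
\end{enumerate}
In the presence of (N1), condition (N2) is equivalent to the following pair.
\begin{enumerate}
\item[(N2a)] $W$ is null if it is a union of relatively open null sets.
\item[(N2b)] $W$ is null if $W'$ and $W\setminus W'$ are null for some $W'$ open in $W$.
\end{enumerate}
To deduce (N2) from these, apply its hypothesis to the complement of the largest open null subset of $W$.

By (N2), a locally closed set covered by finitely many null sets is null. The null family generated by a set $\mathfrak S$ of locally closed subsets consists of those $W$ in which every nonempty closed subset has a nonempty open subset contained in a member of $\mathfrak S$. If $S\subset Y$ is locally closed and $\FN_S$ is a null family on $S$, then $\{W\mid W\cap S\in\FN_S\}$ is a null family on $Y$.
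\end{para}

\begin{para}\label{subloc}
\textbf{Sublocales}.
The sublocales of $Y$ correspond to the \emph{nuclei} on its frame of open sets \cite[II.2]{J2}. These are the operators $\nu$ with $V\subset\nu V=\nu\nu V$ and $\nu(V\cap V')=\nu V\cap\nu V'$. Nuclei correspond in turn to null families, by the rule
\[
U\setminus V\in\FN\iff U\subset\nu V\qquad(U,V\text{ open}).
\]
Indeed, given $\FN$, there is a largest $U$ with $U\setminus V$ null, by (N2a). Call it $\nu V$. Then $\nu$ is idempotent by (N2b), and it preserves intersections because finite unions of null sets are null.

Conversely, let $\nu$ be a nucleus. Suppose that $U\subset\nu V$ and $U'\setminus V'\subset U\setminus V$. Then $U'\subset U\cup V'$ and $U'\cap U\subset\nu(U'\cap V)\subset\nu V'$, so $U'\subset\nu V'$. The rule therefore defines a family satisfying (N1). It clearly satisfies (N2a), and idempotence gives (N2b). From now on we work with null families.
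\end{para}

\begin{lemma}\label{isnull}
If $\SL\subset\D(X)$ is an ideal and $M\in\D(X)$, then $\{W\mid M_W\in\SL\}$ is a null family on $X$.
\end{lemma}

\begin{proof}
Tensoring with $\CO_{W'}$ gives (N1). The triangle $M_{W'}\to M_W\to M_{W\setminus W'}\overset{+}\to$ gives (N2b), and hence (N2a) for finite unions. Filtered colimits give (N2a) in general.
\end{proof}

\begin{para}\label{con}
\textbf{The constructible spectrum} (cf.\ \cite{J1}).
Put
\[
X^{\con}=\{(x,\ip)\mid x\in X,\ \ip\in\Spec(\CO_x)\},
\]
and let $\pi\colon X^{\con}\to X$ be the projection. The topology is generated by the sets
\[
D(a)=\{(x,\ip)\mid x\in U,\ a_x\notin\ip\},\qquad V(a)=\pi^{-1}U\setminus D(a),
\]
for $U$ open and $a\in\CO(U)$. The map $\pi$ is continuous, and distinct points of a fibre have disjoint neighbourhoods.

Divide $\pi^{-1}\CO$ by the sections whose germ at every $(x,\ip)$ lies in $\ip$, and invert those whose germ never does. Since $V(a)$ and $D(a)$ are open, the result is a sheaf of rings $\CK$ whose stalk at $(x,\ip)$ is the residue field $k(\ip)$. We regard $\pi$ as a morphism of ringed spaces $(X^{\con},\CK)\to(X,\CO)$. The stalk of $\pi^*M$ at $y=(x,\ip)$ is
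\[
M(y):=M_x\otimes_{\CO_x}k(\ip).
\]
Noetherian rings are point generated \cite{N1}, \cite[\S3]{AJL}. So if the stalks of $\CO$ are noetherian and $M(y)=0$ for all $y$, then $M=0$.
\end{para}

\section{Localizing and colocalizing subcategories and sheaves of fields}\label{s2}

In this section $(Z,\CK)$ is a ringed space whose stalks are fields.

\begin{para}\label{torsion}
\textbf{Torsion sheaves}.
The \emph{support} of a section $s\in G(U)$ is the closed subset $W=\{z\mid s_z\ne0\}$ of $U$. Since the stalks are fields, the image of $s\colon\CK_U\to G$ is isomorphic to $\CK_W$.

Let $\FN$ be a null family on $Z$. A module is \emph{$\FN$-torsion} if all its local sections have null support. Torsion modules are closed under submodules, quotients and sums by (N1) and (N2a), and under extensions by (N2b). So every module has a largest torsion submodule, and the quotient by it is torsion free. The module $\CK_W$ is torsion if and only if $W$ is null.

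Let $\Loc(\FN)$ be the localizing subcategory generated by the $\CK_W$ with $W\in\FN$. It is an ideal, and it contains all torsion modules by Lemma \ref{devissage}. Let $\Col(\FN)$ be the colocalizing subcategory generated by the torsion free injective modules. A complex with torsion cohomology is left orthogonal to $\Col(\FN)$.
\end{para}

\begin{definition}
A topological space is \emph{elementary} if it is homeomorphic to a locally closed subset of some $\mathbb R^d$, or if it is noetherian and sober of finite Krull dimension $d$.
\end{definition}

For the rest of the section $Z$ is elementary. Then $H^i(U,F)=0$ for all $i>d$, all open sets $U$ and all abelian sheaves $F$. In the noetherian case this holds for every subspace $U$. See \cite[II.4.15, II.5.13]{Gd}.

\begin{lemma}\label{gldim}
Any composite of $d+2$ ghosts in $\D(Z)$ is zero.
\end{lemma}

\begin{proof}
For $W$ closed in an open set $U$, the sequence $0\to\CK_{U\setminus W}\to\CK_U\to\CK_W\to0$ gives $\Ext^{d+2}(\CK_W,G)=0$ for every module $G$. So a $(d+1)$-th cosyzygy $G'$ of $G$ has $\Ext^1(\CK_W,G')=0$ for all $W$. Any proper submodule $F'\subset F$ lies in a strictly larger one $F''$ with $F''/F'\cong\CK_W$ for some $W$. By Zorn's lemma $G'$ is injective. Now apply Lemma \ref{ghost}.
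\end{proof}

\begin{lemma}\label{coghost}
Let $\SC$ be a coideal and $s\colon\CK_U\to N$ a $\SC$-coghost. Let $W$ be the support of the section of $\CH^0N$ defined by $s$. Then $\CK_W\in{}^\perp\SC$.
\end{lemma}

\begin{proof}
Put $P_0=\CK_W$. Define complexes $P_j$ with zero stalks outside $W$ by triangles
\[
P_{j+1}\lto P_j\cong P_j\otimes\CK_U\xrightarrow{\ 1\otimes s\ }P_j\otimes N\overset{+}\lto.
\]
By the K\"unneth formula on stalks, $1\otimes s$ is injective on cohomology. So $P_{j+1}\to P_j$ is a ghost, and $P_{d+2}\to P_0$ is zero. On the other hand $1\otimes s$ is a coghost, so $\Hom(P_j,T)\to\Hom(P_{j+1},T)$ is injective for all $T\in\SC$. Hence $\Hom(P_0,T)=0$.
\end{proof}

The next lemma bounds the cohomological dimension of all sublocales of $Z$. It is what allows us to handle unbounded complexes.

\begin{lemma}\label{resol}
Let $\FN$ be a null family and $F$ a module. There is a complex $I$ of torsion free injectives in degrees $\ge0$, with $\CH^iI=0$ for $i>d$, and a morphism $F\to I$ whose cone has torsion cohomology.
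\end{lemma}

\begin{proof}
Suppose first that $Z$ is noetherian. Let $j\colon S\to Z$ be the inclusion of the set of points that lie in no null set. A null set containing a generic point of a locally closed set $C$ contains a nonempty open subset of $C$. By (N2), a locally closed set is therefore null exactly when it misses $S$. So $G$ is torsion if and only if $j^{-1}G=0$.

Take $I=j_*J$ with $J$ an injective resolution of $j^{-1}F$. Its terms are injective and torsion free. The cone of $F\to I$ has torsion cohomology because $j^{-1}j_*$ is the identity. Finally $H^i(\Gamma(U,I))=H^i(U\cap S,F)=0$ for $i>d$.

Now let $Z\subset\mathbb R^d$. Let $I^0$ be the injective hull of $F$ modulo torsion, let $I^1$ be the injective hull of the cokernel of $F\to I^0$ modulo torsion, and so on. These modules are torsion free, and the cone of $F\to I$ has torsion cohomology. Fix an open set $U$ and put
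\[
\widetilde H^i(M)=\varinjlim H^i(U',M),
\]
where $U'$ runs over the open subsets of $U$ with $U\setminus U'$ null. This colimit is filtered.

We claim that $\widetilde H^i(G)=0$ for all $i$ when $G$ is a torsion module. As $U$ is paracompact, a class in $H^i(U,G)$ is represented by a \v Cech cocycle $(g_{a_0\dots a_i})$ on a locally finite cover $(U_a)$ \cite[II.5.10]{Gd}. Choose an open cover $(V_a)$ of $U$ with $\overline V_a\subset U_a$, closures being taken in $U$. The sets
\[
\operatorname{supp}(g_{a_0\dots a_i})\cap\overline V_{a_0}\cap\dots\cap\overline V_{a_i}
\]
form a locally finite family of closed null subsets of $U$. Their union is closed and null, and the class vanishes on its complement. The same argument applies to every $U'$, which proves the claim.

By truncation, $\widetilde H^*$ vanishes on bounded below complexes with torsion cohomology. Thus $\widetilde H^i(I)=\widetilde H^i(F)=0$ for $i>d$. The terms of $I$ are torsion free and injective, so each restriction $\Gamma(U,I)\to\Gamma(U',I)$ is bijective. Hence $H^i(\Gamma(U,I))=\widetilde H^i(I)=0$ for $i>d$.
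\end{proof}

\begin{proposition}\label{decomp}
For every null family $\FN$, the category $\Loc(\FN)$ consists of all complexes with $\FN$-torsion cohomology, and $\Loc(\FN)^\perp=\Col(\FN)$.
\end{proposition}

\begin{proof}
We show that every $M$ fits in a triangle $M'\to M\to M''\overset{+}\to$ with $M'\in\Loc(\FN)$ and $M''\in\Col(\FN)$. This suffices. If $M$ has torsion cohomology, then $M\to M''$ is zero and $M$ is a summand of $M'$. If $M\in\Loc(\FN)^\perp$, then $M$ is a summand of $M''$.

Since $\Col(\FN)\subset\Loc(\FN)^\perp$, the complexes that admit such a triangle form a triangulated subcategory. Every complex is an extension of two complexes with zero differential, namely its subcomplex of cycles and the quotient by it. So we may assume $M=\bigoplus_nF_n[-n]$.

Choose $F_n\to I_n$ as in Lemma \ref{resol} and put $M''=\bigoplus_nI_n[-n]$. The cone of $M\to M''$ is a sum of bounded complexes with torsion cohomology, so it lies in $\Loc(\FN)$. Each $I_n$ is the homotopy limit of its finite brutal truncations, so it lies in $\Col(\FN)$. For all open $U$, the group $H^m(U,I_n[-n])$ vanishes unless $0\le m-n\le2d$. Hence $\CH^m(\prod_nI_n[-n])=\bigoplus_n\CH^{m-n}I_n$, and $M''\cong\prod_nI_n[-n]$ lies in $\Col(\FN)$.
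\end{proof}

\begin{theorem}\label{fields}
Let $(Z,\CK)$ be an elementary ringed space whose stalks are fields.
\begin{enumerate}
\item An ideal $\SL\subset\D(Z)$ consists of all complexes with $\FN$-torsion cohomology, where $\FN=\{W\mid\CK_W\in\SL\}$.
\item Every coideal $\SC\subset\D(Z)$ satisfies $\SC=({}^\perp\SC)^\perp$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The family $\FN$ is null by Lemma \ref{isnull}. By Proposition \ref{decomp}, complexes with torsion cohomology are in $\SL$. Conversely, let $N\in\SL$. A section of $\CH^nN$ comes locally from a morphism $\CK_U\to N[n]$, and such a morphism is a coghost for $\ide{N}^\perp$. By Lemma \ref{coghost}, its support $W$ satisfies $\CK_W\in{}^\perp(\ide{N}^\perp)=\ide{N}\subset\SL$. So $\CH^nN$ is torsion.

(2) Write ${}^\perp\SC=\Loc(\FN)$. By Proposition \ref{decomp} it is enough to show that every torsion free injective module $I$ is in $\SC$. A nonzero local section $s\colon\CK_U\to I$ has nonnull support, so by Lemma \ref{coghost} it is not a $\SC$-coghost. Choose $u_s\colon I\to T_s$ with $T_s\in\SC$ and $u_ss\ne0$.

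Let $u\colon I\to T=\prod_sT_s$ be the product of these morphisms. Then $I(U)\to H^0(U,T)$ is injective for all $U$. So $I\to\CH^0T$ is a monomorphism, and it splits. As $\Hom(T,I)=\Hom(\CH^0T,I)$, the module $I$ is a summand of $T\in\SC$.
\end{proof}

\section{Chart generated spaces}\label{s3}

\begin{para}\label{charts}
\textbf{Charts}.
Let $(X,\CO)$ be a ringed space. A \emph{chart} is an elementary subspace $S\subset X^{\con}$ such that $\pi(S)$ is locally closed in $X$ and the map $S\to\pi(S)$ is closed with finite fibres. We write $q=q_S\colon(S,\CK|_S)\to(X,\CO)$ for the restriction of $\pi$.

For $x\in\pi(S)$, the sets $q^{-1}U$ with $U\ni x$ form a basis of neighbourhoods of the finite set $q^{-1}(x)$. Distinct points of $\pi^{-1}(x)$ can be separated. This has three consequences.
\begin{enumerate}
\item $S$ is closed in $\pi^{-1}\pi(S)$, and so locally closed in $X^{\con}$.
\item The sets that are open and closed in some $q^{-1}U$ form a basis of $S$. For such a set $V$, the sheaf $\CK_V$ is a summand of $q^*\CO_U$.
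\item Let $q_!$ be the direct image to $\pi(S)$ followed by extension by zero. Then $(q_!F)_x=\bigoplus_{q(s)=x}F_s$.
\end{enumerate}
By (3), the functor $q_!$ is exact and preserves sums. So $q_!\colon\D(S)\to\D(X)$ has a right adjoint $q^!$. Also by (3), the projection morphism $M\otimes q_!N\to q_!(q^*M\otimes N)$ is an isomorphism. Put $\CK(S):=q_!(\CK|_S)$. The projection formula and adjunction give
\begin{equation}\label{proj}
\CK(S)\otimes M\cong q_!q^*M,\qquad[\CK(S),M]\cong\R q_*q^!M.
\end{equation}
\end{para}

\begin{definition}\label{defcg}
The ringed space $X$ is \emph{chart generated} if the sheaves $\CK(S)$, for all charts $S$, generate $\D(X)$ as an ideal.
\end{definition}

By Lemma \ref{isnull} this property can be checked on an open cover. It passes to any locally closed subset with the restricted sheaf of rings. If $X$ is a point with ring $R$, the charts are the finite subsets of $\Spec(R)$, and we recover the point generation of \cite{AJL}.

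Now let $X$ be a complex space. For a finite sequence $a$ of sections of $\CO$ over an open set $U$, put
\[
\Min(a)=\{(x,\ip)\mid x\in U,\ \ip\text{ is minimal over }a\CO_x\}.
\]

\begin{lemma}\label{minchart}
Every point of $U$ has an open neighbourhood $U'$ such that $\Min(a|_{U'})$ is a chart.
\end{lemma}

\begin{proof}
Let $\nu\colon\widetilde A\to U$ be the normalization of the reduced zero set of $a$ \cite[Chapter 8]{GR}. It is a finite map, and
\[
\theta(z)=\bigl(\nu(z),\ \ker(\CO_{\nu(z)}\to\CO_{\widetilde A,z})\bigr)
\]
defines a bijection $\theta\colon\widetilde A\to\Min(a)$. On a normal space, the set of points where the germ of a holomorphic function is zero is open and closed. So $\theta$ is continuous. Since $\nu$ is proper, $U$ is locally compact and $X^{\con}$ is Hausdorff, $\theta$ is a homeomorphism. For small $U'$, the space $\nu^{-1}U'$ lies in a finite disjoint union of local models, so it is elementary.
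\end{proof}

\begin{theorem}\label{cganalytic}
A complex space $X$ is chart generated. More precisely, the sheaves $\CK(S)$ for the charts of the form $S=\Min(a)$ generate $\D(X)$ as an ideal.
\end{theorem}

\begin{proof}
Let $\SL$ be the ideal they generate. For a sequence $a$ over $U$ and a locally closed $Z\subset U$, put $Q(Z,a)=(\CO_U/a\CO_U)_Z$. For a further section $b$ over an open set $U'\subset U$, put
\[
Z_b=\{x\in Z\cap U'\mid b_x\notin a\CO_x\}.
\]
This set is closed in $Z\cap U'$.

\emph{Claim: if $Q(Z,a)\notin\SL$, then $Q(Z_b,(a,b))\notin\SL$ for some $b$.}

By Lemmas \ref{isnull} and \ref{minchart} we may shrink $U$ and $Z$ so that $S=\Min(a)$ is a chart. Suppose the claim fails. Consider the canonical morphism $\alpha\colon Q(Z,a)\to\CK(S)_Z$, whose target is in $\SL$. At $x\in Z$ it is the map from $\CO_x/a\CO_x$ to the product of the residue fields at its minimal primes.

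Let $G$ be a nonzero quotient of the kernel or of the cokernel of $\alpha$, and choose $x$ with $G_x\ne0$. We will find sections $g$ of $G$ and $b$ of $\CO$ near $x$ with
\[
g_x\ne0,\qquad bg=0,\qquad\operatorname{supp}(g)\subset Z_b.
\]

In the case of the kernel, $G_x$ is a quotient of the nilradical of $\CO_x/a\CO_x$. Choose $b$ nilpotent modulo $a$ with nonzero image $\bar b\in G_x$. Take $g=b^i\bar b$, where $i\ge0$ is maximal such that this germ is nonzero. The three conditions hold on a small neighbourhood of $x$.

In the case of the cokernel, take any nonzero germ $g$. The target of $\alpha_x$ is the total ring of fractions of the reduction of $\CO_x/a\CO_x$. So $bg=0$ for some $b$ outside all primes minimal over $a\CO_x$. As $S\to U$ is closed, the open set $D(b)$ contains $q^{-1}(x')$ for all $x'$ near $x$. If $g_{x'}\ne0$, then $x'\in Z$ and $q^{-1}(x')$ is nonempty, so $x'\in Z_b$.

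In both cases $g$ generates a nonzero module over $Q(Z_b,(a,b))$, which lies in $\SL$ by Lemma \ref{devissage}(2). By Lemma \ref{devissage}(1), the kernel and cokernel of $\alpha$ are in $\SL$. Hence $Q(Z,a)\in\SL$, a contradiction. This proves the claim.

A locally closed set $Z\subset X$ is covered by the relative interiors of its compact subsets. So if $Q(Z,a)\notin\SL$, then $Q(K,a)\notin\SL$ for some compact $K\subset Z$, by Lemma \ref{isnull}. Suppose that $\CO\notin\SL$, and start with $Z=X$ and the empty sequence. Iterating the claim, we get nonempty compact sets $K_1\supset K_2\supset\cdots$ and sections $b_n$ defined near $K_n$ such that $b_{n,x}\notin(b_1,\dots,b_{n-1})\CO_x$ for all $x\in K_n$. At a point $x$ common to all $K_n$ the ring $\CO_x$ is not noetherian, which is absurd.
\end{proof}

\begin{theorem}\label{cgother}
A ringed space $X$ is chart generated in each of the following cases.
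\begin{enumerate}
\item $X$ is covered by sober noetherian open sets of finite dimension, and every $\Spec(\CO_x)$ is point generated.
\item $X$ is covered by elementary open sets, and $\CO$ is the constant sheaf of a ring $R$ with $\Spec(R)$ point generated.
\end{enumerate}
\end{theorem}

Case (1) includes the noetherian schemes and formal schemes of finite dimension, and case (2) includes topological manifolds with noetherian coefficients.

\begin{proof}
We may assume that $X$ is elementary. Let $\SL$ be the ideal generated by all $\CK(S)$. In case (2), the sets $X\times\{\ip\}$ are charts whose sheaves are the constant sheaves $k(\ip)$. These generate the constant sheaf $R$.

In case (1), suppose that $\SL$ is proper, and let $Z$ be a minimal closed set with $\CO_Z\notin\SL$. By Lemma \ref{isnull} it is irreducible. Let $\eta$ be its generic point. Consider a module whose stalks vanish outside $Z\setminus\{\eta\}$. Each of its local sections has support in a proper closed subset of $Z$. So it belongs to $\SL$, by Lemma \ref{devissage}.

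For an $\CO_\eta$-module $E$, let $\widetilde E$ be its direct image under $\{\eta\}\to X$. Its stalks are $E$ on $Z$ and zero elsewhere, so $E\mapsto\widetilde E$ is exact and preserves sums. For $\ip\in\Spec(\CO_\eta)$ and $x\in Z$, let $\ip_x\subset\CO_x$ be the preimage of $\ip$. The section $x\mapsto(x,\ip_x)$ of $\pi$ over $Z$ is continuous, so its image is a chart $S$. The sheaf $\widetilde{k(\ip)}$ is a module over $\CK(S)$ and therefore lies in $\SL$.

Point generation gives $\widetilde{\CO_\eta}\in\SL$. The morphism $\CO_Z\to\widetilde{\CO_\eta}$ is bijective at $\eta$, so its kernel and cokernel are in $\SL$. Thus $\CO_Z\in\SL$, a contradiction.
\end{proof}

\section{Localizing subcategories determined by sublocales}\label{s4}

For a ringed space $X$ and a null family $\FN$ on $X^{\con}$, put
\[
\D_\FN(X)=\{M\in\D(X)\mid\CH^n(\pi^*M)\text{ is $\FN$-torsion for all }n\}.
\]
This is a localizing subcategory by \ref{torsion}. It is stable under $M\mapsto M_U$, so it is an ideal.

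\begin{lemma}\label{member}
Let $S$ be a chart and $W\subset S$ a locally closed subset. Then $q_!\CK_W\in\D_\FN(X)$ if and only if $W\in\FN$.
\end{lemma}

\begin{proof}
The stalk of $\pi^*q_!\CK_W$ at $(x,\ip)$ is the sum of the complexes $k(\ip')\otimes_{\CO_x}k(\ip)$ over the points $(x,\ip')\in W$. The terms with $\ip'\ne\ip$ vanish. So all stalks outside $W$ are zero, which proves sufficiency.

Choose an open set $U$ in which $\pi(S)$ is closed. Over $U$ the functor $q_!$ is a direct image. The counit therefore gives a morphism $\CH^0(\pi^*q_!\CK_W)\to\CK_W$ of sheaves on $\pi^{-1}U$, and it is an isomorphism by the computation of the stalks. So if $q_!\CK_W\in\D_\FN(X)$, then $\CK_W$ is torsion and $W$ is null.
\end{proof}

\begin{corollary}\label{exhaust}
Let $\mathfrak S$ be a set of charts whose sheaves $\CK(S)$ generate $\D(X)$ as an ideal. Then any null family $\FN$ containing $\mathfrak S$ contains $X^{\con}$.
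\end{corollary}

\begin{proof}
By Lemma \ref{member}, $\CO\in\D_\FN(X)$. The unit section of $\pi^*\CO=\CK$ has support $X^{\con}$.
\end{proof}

\begin{theorem}\label{mainloc}
Let $X$ be a chart generated ringed space. The assignment $\FN\mapsto\D_\FN(X)$ is an isomorphism of ordered sets
\[
\cls{Null families}{on $X^{\con}$}\overset{\sim}\lto\cls{Localizing}{$\otimes$-ideals of $\D(X)$}.
\]
Its inverse sends $\SL$ to $\FN(\SL)=\{W\mid q_{S!}\CK_{W\cap S}\in\SL\text{ for every chart }S\}$.
\end{theorem}

\begin{proof}
Let $\SL$ be an ideal. For a chart $S$ put $\SL_S=\{N\in\D(S)\mid q_!N\in\SL\}$. By the projection formula this localizing subcategory is stable under $q^*\CO_U\otimes-$. So it is an ideal, by \ref{charts}(2). Let $\FN_S$ be the null family on $S$ attached to it in Theorem \ref{fields}. Then
\[
\FN(\SL)=\{W\mid W\cap S\in\FN_S\text{ for all }S\},
\]
and this is a null family.

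By \eqref{test} and \eqref{proj}, a complex $M$ is in $\SL$ if and only if $q_S^*M\in\SL_S$ for all $S$. By Theorem \ref{fields}(1), this means that every $\CH^n(\pi^*M)|_S$ is $\FN_S$-torsion. A section of this restriction is locally the restriction of a section of $\CH^n(\pi^*M)$. So the condition says that all local sections of the sheaves $\CH^n(\pi^*M)$ have support in $\FN(\SL)$. Thus $\SL=\D_{\FN(\SL)}(X)$.

It remains to show that $\D_\FN(X)\subset\D_{\FN'}(X)$ implies $\FN\subset\FN'$. Let $W\in\FN$. By Lemma \ref{member}, $W\cap S\in\FN'$ for every chart $S$. So the null family $\{W'\mid W'\cap W\in\FN'\}$ contains all charts. By Corollary \ref{exhaust} it contains $X^{\con}$, that is, $W\in\FN'$.
\end{proof}

\begin{corollary}\label{setgen}
Let $X$ be chart generated and let $\SL\subset\D(X)$ be an ideal. Then $\SL$ is generated by a set. In particular it is the kernel of a localization functor, and $\SL={}^\perp(\SL^\perp)$. Moreover, $M\otimes M\in\SL$ implies $M\in\SL$.
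\end{corollary}

\begin{proof}
The sheaves $q_!\CK_W$ that lie in $\SL$ form a set which is stable under $(-)_U$. So the localizing subcategory they generate is an ideal, and it has the same null family as $\SL$. For the last assertion, a section $s$ of $\CH^n(\pi^*M)$ has the same support as the section $s\otimes s$ of $\CH^{2n}(\pi^*(M\otimes M))$.
\end{proof}

\section{Colocalizing subcategories determined by sublocales}\label{s5}

\begin{proposition}\label{double}
If $X$ is chart generated, every coideal $\SC\subset\D(X)$ satisfies $\SC=({}^\perp\SC)^\perp$.
\end{proposition}

\begin{proof}
For a chart $S$ put $\SC_S=\{N\in\D(S)\mid\R q_*N\in\SC\}$. This subcategory is colocalizing. It is stable under $[q^*\CO_U,-]$, because
\[
\R q_*[q^*\CO_U,N]\cong[\CO_U,\R q_*N].
\]
So it is a coideal, by \ref{charts}(2). By \eqref{test} and \eqref{proj}, a complex $T$ is in $\SC$ if and only if $q_S^!T\in\SC_S$ for all $S$.

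Let $N\in{}^\perp\SC_S$. For $T\in\SC$ we get $\Hom(q_!N,T)=\Hom(N,q^!T)=0$, so $q_!N\in{}^\perp\SC$. Now let $M\in({}^\perp\SC)^\perp$. Then $\Hom(N,q^!M)=\Hom(q_!N,M)=0$ for all such $N$. By Theorem \ref{fields}(2), $q^!M\in\SC_S$. This holds for every chart, so $M\in\SC$.
\end{proof}

\begin{theorem}\label{maincol}
Let $X$ be a chart generated ringed space. The assignments $\SL\mapsto\SL^\perp$ and $\SC\mapsto{}^\perp\SC$ are inverse bijections between the ideals and the coideals of $\D(X)$. Hence $\FN\mapsto\D_\FN(X)^\perp$ is a bijection
\[
\cls{Null families}{on $X^{\con}$}\overset{\sim}\lto\cls{Colocalizing}{$\CH$-coideals of $\D(X)$},
\]
and the inclusion of every coideal has a left adjoint.
\end{theorem}

\begin{proof}
Combine Proposition \ref{double}, Corollary \ref{setgen} and Theorem \ref{mainloc}.
\end{proof}

\section{Good complexes on compact complex spaces}\label{s6}

In this section $X$ is a compact complex space, and analytic subsets are closed.

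\begin{para}\label{good}
\textbf{Good complexes}.
A module is \emph{good} if it is the filtered union of its coherent submodules. Since $X$ is compact, coherent sheaves are noetherian objects of their category, and $\Ext^i(V,-)$ commutes with filtered colimits for coherent $V$. So the good modules form the ind-completion of the coherent ones. They are closed under kernels, cokernels, extensions and filtered colimits (cf.\ \cite{K}).

The complexes with good cohomology thus form a localizing subcategory $\Dg(X)\subset\D(X)$. The Tor sheaves of coherent sheaves are coherent. By truncation and filtered colimits, $\Dg(X)$ is closed under $\otimes$, and $f^*$ preserves $\Dg$ for a holomorphic map $f$ of compact spaces. The functors $R^if_*$ preserve coherence by Grauert's theorem, commute with filtered colimits, and vanish for large $i$. So $\R f_*$ preserves $\Dg$ and coproducts. The projection formula
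\[
M\otimes\R f_*N\cong\R f_*(f^*M\otimes N)
\]
holds for $M=\CO_U$ by proper base change, and hence for all $M$.
\end{para}

Call a sheaf or a complex \emph{small} if it has at most $2^{\aleph_0}$ germs. The small complexes form a set up to isomorphism.

\begin{lemma}\label{small}
Every $M\in\Dg(X)$ is a filtered union of small subcomplexes with good cohomology.
\end{lemma}

\begin{proof}
Let $M_0\subset M$ be small. The image of $\CH^*M_0$ in $\CH^*M$ lies in a small good subsheaf $G_0$. Choose a small $M_1\supset M_0$ such that the image of $\CH^*M_1$ contains $G_0$ and the kernel of $\CH^*M_0\to\CH^*M$ dies in $\CH^*M_1$. Continue in this way. The union of the $M_i$ is small, and its cohomology is the good sheaf $\bigcup_iG_i$.
\end{proof}

So $\Dg(X)$ is generated by a set, and its inclusion has a right adjoint $\gamma$. Products and internal homs in $\Dg(X)$ are obtained by applying $\gamma$ to those of $\D(X)$. \emph{In this section the symbols $[-,-]$ and $\ide{-}$, ideals, coideals and orthogonals all refer to $\Dg$.} The equivalences \eqref{test} and the properties of coghosts are formal and remain valid. By \ref{basics}(2) we have ${}^\perp(\ide{M}^\perp)=\ide{M}$.

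\begin{para}\label{loccoh}
\textbf{Local cohomology}.
For an analytic subset $B$ with reduced ideal $\CI_B$, put $Y(B)=\{(x,\ip)\mid\CI_{B,x}\subset\ip\}\subset X^{\con}$. By the Nullstellensatz, $B\mapsto Y(B)$ is compatible with finite unions, finite intersections and holomorphic preimages. For $A\in X^{\Zar}$ put
\[
Y_A=Y(A)\setminus\bigcup_{B\subsetneq A}Y(B).
\]
These sets are pairwise disjoint. They are nonempty, since $Y_A$ contains the local branches of $A$.

Fix an injective resolution $\CO\to J$. Define subcomplexes of $J$ and a quotient by
\[
e_B=\bigcup_n\shom(\CO/\CI_B^n,J),\qquad e_{<A}=\bigcup_{B\subsetneq A}e_B,\qquad g_A=e_A/e_{<A}.
\]
They have good cohomology. As $\CO$ is coherent with noetherian stalks, $J_x$ is an injective resolution of $\CO_x$. So the stalks of $e_B$ and $e_{<A}$ are the usual local cohomology complexes. It follows that $e_B(y)\to\CO(y)$ is an isomorphism for $y\in Y(B)$, and that $e_B(y)=0$ otherwise. Hence $g_A(y)\cong\CO(y)$ for $y\in Y_A$, and $g_A(y)=0$ otherwise. By \ref{con},
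\begin{equation}\label{idem}
g_A\otimes g_A\cong g_A\otimes e_A\cong g_A\ne0,\qquad g_A\otimes g_{A'}=0\quad(A\ne A').
\end{equation}
\end{para}

\begin{lemma}\label{ltg}
The complexes $g_A$ generate $\Dg(X)$ as an ideal. For each $A\in X^{\Zar}$ we have $g_A\in\ide{g_A\otimes\CO/\CI_A}$.
\end{lemma}

\begin{proof}
Analytic subsets of $X$ satisfy the descending chain condition. We show by induction that every $e_B$ is in the ideal generated by the $g_A$. This suffices, as $e_X\cong\CO$. We have $e_\varnothing=0$. If $B=B_1\cup B_2$ with both $B_i$ smaller, then
\[
e_B\otimes\cone(e_{B_1}\to\CO)\otimes\cone(e_{B_2}\to\CO)=0,
\]
so $e_B\in\ide{e_{B_1}\oplus e_{B_2}}$. If $B$ is irreducible, then $e_B$ is an extension of $g_B$ by the filtered union of the smaller $e_{B'}$.

The complex $\shom(\CO/\CI_A^n,J)$ is bounded below, and its cohomology sheaves are finite extensions of coherent $\CO/\CI_A$-modules. Such a module $F$ is a summand of $F\otimes\CO/\CI_A$. So $e_A\in\ide{\CO/\CI_A}$. Now tensor with $g_A$.
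\end{proof}

\begin{para}\label{generic}
\textbf{The generic point of a manifold}.
From here through Proposition \ref{minimal}, let $X$ be a connected compact manifold. Put $e=e_{<X}$ and $g=g_X$, so that there is a triangle $e\to\CO\to g\overset{+}\to$ with $e\otimes g=0$.

Call $N$ \emph{local} if $e\otimes N=0$, that is, if $N\cong g\otimes N$. Any morphism from $M$ to a local object factors through $g\otimes M$, so a local $N$ has $[e,N]=0$. For any $N$, the isomorphism $g\otimes g\cong g$ makes $[g,N]$ a retract of $g\otimes[g,N]$, so $[g,N]$ is local. Thus the local objects form the coideal $\{N\mid[e,N]=0\}$.

Let $y=(x,\ip)\in Y_X$. A coherent sheaf $V$ of generic rank $r$ is locally free outside the proper analytic subset defined by its $r$-th Fitting ideal. So the localization of $V_x$ at $\ip$ is free of rank $r$. Therefore $F\mapsto F(y)$ is an exact functor on good sheaves, and $H^i(M(y))=(\CH^iM)(y)$ for $M\in\Dg(X)$. Also, if a good sheaf $F$ has $F(y)=0$ for one $y\in Y_X$, then this holds for all of them, and $g\otimes F=0$.

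Fix $y\in Y_X$. A morphism $h$ in $\Dg(X)$ is a \emph{generic ghost} if $h(y)=0$. Equivalently, the images of all $\CH^i(h)$ are killed by $g\otimes-$. Generic ghosts are stable under tensoring with any object.

We use Golovin's theorem \cite{Gl} that the category of all $\CO$-modules on a complex manifold of finite dimension has finite global dimension.
\end{para}

\begin{lemma}\label{gennil}
There is an $n$ such that $g\otimes h=0$ whenever $h$ is a composite of $n$ generic ghosts.
\end{lemma}

\begin{proof}
We may take $J$ bounded, and the stalks of $\CO$ are regular of a fixed dimension. So the stalks of $g$ have flat amplitude in a fixed interval $[-c,c]$. Let $\Phi_j(N)$ be the image of $\CH^m(g\otimes\tau^{\le j}N)$ in $\CH^m(g\otimes N)$. It is zero for $j<m-c$, and it is everything for $j\ge m+c$.

Let $N\to N'$ be a generic ghost. The composite $\tau^{\le j}N\to\tau^{\le j}N'\to(\CH^jN')[-j]$ factors through a shift of a sheaf killed by $g\otimes-$. So $\Phi_j(N)$ maps into $\Phi_{j-1}(N')$. A composite of $2c+1$ generic ghosts therefore becomes a ghost after tensoring with $g$. Conclude by Golovin's theorem and Lemma \ref{ghost}.
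\end{proof}

A coherent subsheaf of $\CH^0M$ need not lift to a morphism into $M$, so we cannot argue as in Lemma \ref{coghost}. We factor a coghost through a coherent sheaf instead.

\begin{lemma}\label{gencoghost}
Let $\SC$ be a nonzero coideal consisting of local objects. Then every $\SC$-coghost is a generic ghost.
\end{lemma}

\begin{proof}
Suppose that $h\colon M\to N$ is a coghost with $h(y)\ne0$. After a shift, some coherent $V'\subset\CH^0M$ has an image $V\subset\CH^0N$ of positive rank. Let $P$ be the fibre of $\tau^{\le0}M\to\CH^0M/V'$, so that $\CH^0P=V'$. We obtain morphisms
\[
P\overset{a}\lto V\overset{b}\lto\tau^{\ge0}N,
\]
with $a(y)$ surjective and $b(y)$ injective on cohomology. A morphism from $P$ to $\tau^{\ge0}N$ is determined by its effect on $\CH^0$. So $ba$ is the composite $P\to M\to N\to\tau^{\ge0}N$, and it is a coghost. The fibre $\varphi\colon F\to V$ of $b$ is a generic ghost.

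Let $T\in\SC$, let $E$ be any object, and let $t\colon V\otimes E\to T$. If $t\circ(\varphi\otimes E)=0$, then $t$ factors through $b\otimes E$. Since $ba\otimes E$ is a coghost, we get
\begin{equation}\label{swap}
t\circ(\varphi\otimes E)=0\quad\Longrightarrow\quad t\circ(a\otimes E)=0.
\end{equation}

Let $n$ be as in Lemma \ref{gennil}. The complex $V^{\otimes n}$ is perfect. Put $E=(V^{\otimes n})^\vee\otimes T$ and let $t\colon V^{\otimes n}\otimes E\to T$ be the evaluation. As $T$ is local and $g\otimes\varphi^{\otimes n}=0$, we have $t\circ(\varphi^{\otimes n}\otimes E)=0$. Applying \eqref{swap} to one tensor factor at a time gives $t\circ(a^{\otimes n}\otimes E)=0$.

Both $t$ and $a^{\otimes n}\otimes E$ are surjective on cohomology at $y$. So $T(y)=0$, and the same then holds at every point of $Y_X$. As $T$ is local, $T=0$. This contradicts $\SC\ne0$.
\end{proof}

\begin{proposition}\label{minimal}
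Let $X$ be a connected compact manifold.
\begin{enumerate}
\item If $g\otimes M\ne0$, then $g\in\ide{M}$.
\item A coideal that contains a nonzero local object contains all local objects.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\SC$ be the coideal of local objects in $\ide{M}^\perp$. The identity of $M$ is a $\SC$-coghost but not a generic ghost, so $\SC=0$ by Lemma \ref{gencoghost}. Hence $[g,N]=0$ for all $N\in\ide{M}^\perp$, and $g\in{}^\perp(\ide{M}^\perp)=\ide{M}$.

(2) Intersecting with the local objects, we may assume that the coideal $\SC$ consists of them. Let $N$ be local. For each morphism $h\colon P\to N$ with $P$ small that is not a coghost, choose $u_h\colon N\to T_h$ with $T_h\in\SC$ and $u_hh\ne0$. Let $N_1\to N$ be the fibre of $N\to\prod_hT_h$.

Its composite with any morphism from a small object is a coghost, and hence a generic ghost. By Lemma \ref{small}, $N_1\to N$ is itself a generic ghost. Also $N_1$ is local, so we can repeat the construction. After $n$ steps we get a morphism $N_n\to N$ whose cone is in $\SC$, and which is zero by Lemma \ref{gennil}. So $N$ is a summand of an object of $\SC$.
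\end{proof}

We return to an arbitrary compact complex space $X$.

\begin{proposition}\label{minimal2}
Let $A\in X^{\Zar}$.
\begin{enumerate}
\item If $g_A\otimes M\ne0$, then $g_A\in\ide{M}$.
\item If a coideal $\SC$ contains an object $T$ with $[g_A,T]\ne0$, then it contains $[g_A,N]$ for every $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
By resolution of singularities \cite{BM}, there is a connected compact manifold $\widetilde A$ with a map $f\colon\widetilde A\to X$ onto $A$ that is an isomorphism over the complement of a proper analytic subset of $A$. Put $G=f^*g_A$. The image of a proper analytic subset $B\subset\widetilde A$ is a proper analytic subset of $A$, so $G$ vanishes at the points of $Y(B)$. Thus $G$ is local.

The cone of $\CO/\CI_A\to\R f_*\CO_{\widetilde A}$ has bounded coherent cohomology supported in a proper analytic subset of $A$. So it is killed by $g_A\otimes-$. The projection formula gives $\R f_*G\cong g_A\otimes\CO/\CI_A$, and Lemma \ref{ltg} gives
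\begin{equation}\label{push}
g_A\in\ide{\R f_*G}.
\end{equation}

(1) By \eqref{push}, the complex $M\otimes\R f_*G\cong\R f_*(f^*M\otimes G)$ is nonzero. Since $G$ is local, Proposition \ref{minimal}(1) gives $G\in\ide{f^*M}$. By the projection formula, $\R f_*$ maps $\ide{f^*M}$ into $\ide{M}$. So $g_A\in\ide{M}$, by \eqref{push}.

(2) By Brown representability and Lemma \ref{small}, the functor $\R f_*\colon\Dg(\widetilde A)\to\Dg(X)$ has a right adjoint $f^\times$. The projection formula gives $[\R f_*E,N]\cong\R f_*[E,f^\times N]$. Hence the coideal
\[
\widetilde\SC=\{N'\in\Dg(\widetilde A)\mid\R f_*[E,N']\in\SC\text{ for all }E\}
\]
contains $f^\times T$. It therefore contains the local object $[G,f^\times T]$. This object is nonzero, because its direct image $[\R f_*G,T]$ is nonzero by \eqref{push}.

By Proposition \ref{minimal}(2), $\widetilde\SC$ contains $[G,f^\times N]$ for every $N$. So $[\R f_*G,N]\in\SC$, and \eqref{push} gives $[g_A,N]\in\SC$.
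\end{proof}

\begin{theorem}\label{maingood}
Let $X$ be a compact complex space. For $\Sigma\subset X^{\Zar}$ put
\begin{align*}
\Loc(\Sigma)&=\{M\in\Dg(X)\mid g_A\otimes M=0\text{ for all }A\notin\Sigma\},\\
\Col(\Sigma)&=\{M\in\Dg(X)\mid[g_A,M]=0\text{ for all }A\notin\Sigma\}.
\end{align*}
Then $\Loc$ is a bijection from the subsets of $X^{\Zar}$ to the localizing $\otimes$-ideals of $\Dg(X)$, and $\Col$ is a bijection from them to the colocalizing $\CH$-coideals. If $\Sigma'$ is the complement of $\Sigma$, then
\[
\Loc(\Sigma)^\perp=\Col(\Sigma'),\qquad{}^\perp\Col(\Sigma')=\Loc(\Sigma).
\]
\end{theorem}

\begin{proof}
By \eqref{idem}, each of the conditions $g_A\in\Loc(\Sigma)$ and $[g_A,g_A]\in\Col(\Sigma)$ is equivalent to $A\in\Sigma$. So both maps are injective.

Given an ideal $\SL$, let $\Sigma$ be the set of $A$ with $g_A\otimes\SL\ne0$. Then $\SL\subset\Loc(\Sigma)$, and $g_A\in\SL$ for $A\in\Sigma$ by Proposition \ref{minimal2}(1). By Lemma \ref{ltg} and \eqref{test}, these $g_A$ generate the ideal $\Loc(\Sigma)$. So $\SL=\Loc(\Sigma)$.

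Given a coideal $\SC$, let $\Sigma$ be the set of $A$ with $[g_A,\SC]\ne0$. Then $\SC\subset\Col(\Sigma)$. For $M\in\Col(\Sigma)$, every $[g_A,M]$ is in $\SC$ by Proposition \ref{minimal2}(2). So $M\in\SC$, by \eqref{test}.

Since $\Loc(\Sigma)$ is the ideal generated by the set of $g_A$ with $A\in\Sigma$, its right orthogonal is $\Col(\Sigma')$. The last formula follows from \ref{basics}(2).
\end{proof}

\section{Further remarks on supports and dimension}\label{s7}

\begin{para}
\textbf{Sublocales as $\sigma$-ideals}.
Let $X$ be a complex space, and let $\mathfrak K$ be the set of compact subsets of the charts $\Min(a)$. Concretely, these are compact subsets of normalizations of local analytic subsets of $X$, viewed as sets of germs. They are metrizable. A subset $\mathfrak I\subset\mathfrak K$ is a \emph{$\sigma$-ideal} if it contains every member of $\mathfrak K$ that is covered by at most countably many members of $\mathfrak I$.
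\end{para}

\begin{proposition}\label{sigma}
The assignment $\FN\mapsto\FN\cap\mathfrak K$ is a bijection from the null families on $X^{\con}$ to the $\sigma$-ideals in $\mathfrak K$.
\end{proposition}

\begin{proof}
By the Baire category theorem and (N2), $\FN\cap\mathfrak K$ is a $\sigma$-ideal. By Theorem \ref{cganalytic} and Corollary \ref{exhaust}, a nonempty locally closed set $C\subset X^{\con}$ has a nonempty open subset inside a chart $\Min(a)$. That subset is locally compact, so $C$ contains a member of $\mathfrak K$ with nonempty interior in $C$. It follows that $\FN$ is generated by $\FN\cap\mathfrak K$.

Conversely, let $\mathfrak I$ be a $\sigma$-ideal, and let $K\in\mathfrak K$ belong to the null family that it generates. Let $V$ be the union of the open subsets of $K$ that are covered by countably many members of $\mathfrak I$. By the Lindel\"of property, $V$ is itself covered in this way. If $K\setminus V$ were nonempty, it would have a nonempty open subset inside a member of $\mathfrak I$, and $V$ could be enlarged. So $V=K$ and $K\in\mathfrak I$.
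\end{proof}

\begin{para}
\textbf{Riemann surfaces}.
For a connected Riemann surface $X$, the space $X^{\con}$ is the disjoint union of a discrete copy of $X$, formed by the maximal ideals, and a copy with the usual topology, formed by the zero ideals. So the ideals of $\D(X)$ correspond to the pairs $(\Sigma,\mathfrak I)$, where $\Sigma$ is any subset of $X$ and $\mathfrak I$ is any $\sigma$-ideal of compact subsets of $X$.

Take $\Sigma=X$. Let $\mathfrak I$ consist of the compact sets of area zero, or of those of Hausdorff dimension at most $\alpha$, where $0\le\alpha<2$. We get pairwise distinct proper ideals, and each contains the residue field $\CK(\{y\})$ of every $y\in X^{\con}$. So the small support $\{y\mid M(y)\ne0\}$ cannot tell them apart. None of them is a Bousfield class $\{M\mid E\otimes M=0\}$, since a complex $E$ that kills all residue fields is zero.
\end{para}

\begin{para}
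\textbf{The role of the dimension}.
The classification can fail on a noetherian space of infinite dimension, even for the constant sheaf of a field $k$. We adapt the example of Dugger, Hollander and Isaksen \cite[Appendix A]{DHI} that separates \v Cech descent from hyperdescent. Let $X$ be the ordered set
\[
x_0<a_0,b_0<x_1<a_1,b_1<x_2<\cdots,
\]
with $a_n$ and $b_n$ incomparable, and let the open sets be the upward closed subsets. Proper closed subsets are finite, so $X$ is noetherian. Adding a generic point makes it sober and changes neither its sheaves nor its sublocales. Here $X^{\con}=X$, and sheaves are covariant functors on the ordered set.

Assign to $x_n$ the sphere $S^n$, and to $a_n$ and $b_n$ the two hemispheres of $S^{n+1}$. Their augmented cellular chain complexes form a nonzero complex of sheaves $N$ with $\CH^{-n}N=k_{\{x_n\}}$. The sequences
\[
0\lto N(x_n)\lto N(a_n)\oplus N(b_n)\lto N(x_{n+1})\lto0
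\]
are exact. By Mayer--Vietoris this says that $\R\!\Hom(k_{\{x_n\}},N)=0$. So $N$ is not in the localizing subcategory $\SL$ generated by the $k_{\{x_n\}}$, which is an ideal. But any $\D_\FN(X)$ that contains $\SL$ contains $N$. Thus $\SL$ does not come from a sublocale.
\end{para}

\end{document}
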